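\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\MT}{\mathcal{MT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Mixed Ax-Schanuel via the period matrix]{Ax-Schanuel for variations of mixed Hodge structures via the period matrix}
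\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ax-Schanuel theorem of Chiu and Gao-Klingler for admissible variations of mixed Hodge structures. The period matrix attaches a Lie algebra to the given analytic set, and we estimate one orbit of this Lie algebra from both sides. There is no point counting and no induction. Unlike the earlier differential proofs, the argument needs neither the period torsor nor a differential Galois group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Schanuel's conjecture for power series is a theorem of Ax \cite{Ax71}. Its counterpart is due to Pila-Tsimerman \cite{PT} for the $j$-function, to Mok-Pila-Tsimerman \cite{MPT} for Shimura varieties, to Gao \cite{G} for universal abelian varieties, and to Bakker-Tsimerman \cite{BT} for pure period mappings. The mixed case, a conjecture of Klingler \cite{Kl}, was settled independently by Chiu \cite{C} and by Gao-Klingler \cite{GK}. Both proofs combine the definability of mixed period mappings with volume estimates and the Pila-Wilkie theorem.

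A shorter route came from the Ax-Schanuel theorem for flat principal bundles of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN}. It was applied to mixed variations by Chiu \cite{C2}, Bakker-Tsimerman \cite{BT22} and Baldi-Urbanik \cite{BU}. In this paper we keep one observation from that route, which we reprove in a few lines, and show that most of the surrounding constructions can be omitted.

\subsection{Statement of results}\label{statement}
The following notation is fixed for the whole paper. Let $(\mc H,\mc W_\bullet,\mc F^\bullet,\mc Q)$ be an admissible graded-polarized variation of mixed $\ZZ$-Hodge structures on a smooth irreducible quasiprojective complex variety $X$. Write $H$ for its rational fiber at a Hodge generic base point, and $h_0$ for the mixed Hodge structure on that fiber. Let $\rho:\pi_1(X)\to\GL(H)$ be the monodromy representation and $\Gamma$ its image. The \emph{connected monodromy group} $\bP$ is the identity component of the Zariski closure of $\Gamma$. Since $\Gamma$ consists of rational points, the closure may be taken over $\QQ$ or over $\CC$.

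The classifying space $\mc M$ of mixed Hodge structures on $H$ with the given weight filtration, graded polarization and Hodge numbers is a locally closed complex submanifold of a flag variety $\Fl$ of $H_\CC$. Let $\Phi:\wt X\to\mc M$ be the period mapping on the universal cover. For a $\QQ$-group $\bM$ with unipotent radical $\bM_u$, let $K(\bM)$ be the connected real Lie group $\bM(\RR)^+\bM_u(\CC)$. Put
\[
D:=K(\bP)\,h_0,\qquad \check D:=\bP(\CC)\,h_0 .
\]
The image of $\Phi$ lies in $D$ (Lemma \ref{orbit}). In particular $\Gamma h_0\subset D$, and since $\Gamma$ normalizes $K(\bP)$, it preserves $D$.

Let $\Lambda$ be either $\Gamma$, or the group $\bP(\ZZ)^+:=\bP(\ZZ)\cap\bP(\RR)^+$ provided that it contains $\Gamma$. Let $\pi:D\to\Lambda\backslash D$ be the quotient map and $\varphi:X\to\Lambda\backslash D$ the map induced by $\Phi$. Put
\[
W:=\{(x,h)\in X\times D:\varphi(x)=\pi(h)\}.
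\]

\begin{definition}
A \textbf{weak Mumford-Tate domain} is an orbit $D(\bM)=K(\bM)\,h$, where $h\in\mc M$ and $\bM$ is a normal $\QQ$-subgroup of the Mumford-Tate group of $h$. The \textbf{weakly special subvarieties} of $X$ are the irreducible components of the sets $\varphi^{-1}\pi(D(\bM))$ with $D(\bM)\subset D$.
\end{definition}

These sets are algebraic \cite[Cor. 6.7]{BBKT}. This fact serves here only to give a meaning to their irreducible components.

Let $U$ be an irreducible analytic subset of $W$, and let $V$ be its Zariski closure in $X\times\check D$. Denote the two projections of $X\times\check D$ by $p_X$ and $p_D$.

\begin{thm}\label{main}
If $\dim V-\dim U<\dim\check D$, then $p_X(U)$ lies in a proper weakly special subvariety of $X$.
\end{thm}

The two choices of $\Lambda$ give the two main theorems of \cite{C}; for $\Lambda=\Gamma$ we have $W=X\times_{\Gamma\backslash\mc M}\mc M$. We deduce Theorem \ref{main} from the following inequality, which is the formulation of \cite[Theorem 1.1]{GK}.

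\begin{thm}\label{inequality}
There is a weak Mumford-Tate domain $D(\bG)$ such that
\[
p_D(U)\subset D(\bG)\subset D\qquad\text{and}\qquad \dim D(\bG)\le\dim V-\dim U .
\]
\end{thm}

\subsection{Ideas of proof}\label{ideas}
In Section \ref{matrix} we use the period matrix $\Pi$ to lift a piece of $U$ to $X\times\GL_n$. On an open part $Y$ of the Zariski closure of this lift, we consider the multivalued function $f(x,g)=\Pi(x)g^{-1}$. It equals $1$ on a Zariski dense submanifold, and $f^{-1}df$ is algebraic. As a result the image of $f^{-1}df$ is a fixed Lie algebra $\mf a$ (Section \ref{lie}). Let $\bG$ be the connected monodromy group of $Y$. In Section \ref{orbits} we show that, at a point $h\in p_D(U)$,
\begin{equation}\label{sandwich}
\dim D(\bG)\ \le\ \dim(\mf a\cdot h)\ \le\ \dim V-\dim U .
\end{equation}
Here and below $\xi\cdot h\in T_h\Fl$ denotes the infinitesimal action of $\xi\in\End H_\CC$. Both theorems follow in Section \ref{proofs}. Appendix \ref{appendix} proves what we need about $D(\bG)$.

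The earlier differential proofs proceed as follows.
\begin{enumerate}
\item They construct an algebraic flat principal bundle under the monodromy group. This is done by o-minimality in \cite{C2,BT22} and by the Riemann-Hilbert correspondence in \cite{BU}.
\item They compare the differential Galois groups of this bundle and of its restrictions with monodromy groups.
\item They check that the structure group is sparse, apply \cite[Theorem A]{BCFN}, and pass from the bundle to $X\times\check D$.
\item They show that a subvariety with smaller monodromy group lies in a proper weakly special subvariety.
\end{enumerate}
In effect, steps (1)--(3) identify $\mf a$ with the Lie algebra of $\bG$. Our point is that the theorem only asks for the dimension of an orbit, and orbits can be compared without this identification (Lemma \ref{lower}). Steps (1) and (2) therefore disappear, and step (3), including the proof of the theorem it quotes, is replaced by four short lemmas. Step (4) becomes a comparison of dimensions. It relies only on the fact that a period mapping stays in a monodromy orbit, which is already needed to state the theorem.

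Several ingredients are not ours. Lemma \ref{constant} is the mechanism behind \cite{Ax72} and \cite[Theorem A]{BCFN}; a version for arbitrary structure groups, due to Gogolok and Kowalski, is announced in \cite[Theorem 4.1]{Ko}. We derive it from the constant rank theorem. Passing from Hodge filtrations to periods is the viewpoint of \cite{BT22}. Andr\'e's theorem plays the same role for us as in the proof of sparsity in \cite{C2}. The statement of Lemma \ref{orbit} is known, see \cite[Appendix A]{C} and \cite{GK}; our proof uses invariant tensors in place of quotients of mixed Hodge data. The part we have not found in the literature is the estimate \eqref{sandwich} and its use to avoid the principal bundle.

\subsection{Results quoted}
We use three classical theorems. Each holds for any admissible graded-polarized variation of mixed $\ZZ$-Hodge structures on a smooth irreducible quasiprojective variety. Such variations are stable under pullbacks, sums, duals and tensor products \cite{SZ,Ka}.
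\begin{itemize}
\item[(F1)] \emph{Algebraicity.} The underlying holomorphic vector bundle has an algebraic structure for which the connection and the Hodge subbundles are algebraic (\cite[II.5]{D70}, \cite[Prop. 1.11.3]{Ka} and GAGA).
\item[(F2)] \emph{Fixed part.} The space of global flat rational sections has a mixed Hodge structure such that evaluation at every point is a morphism of mixed Hodge structures (\cite[Prop. 4.19]{SZ}, \cite[\S7]{BZ}).
\item[(F3)] \emph{Normality.} At a very general (Hodge generic) point, the connected monodromy group is a normal subgroup of the derived group of the Mumford-Tate group \cite[Theorem 1]{A}.
\end{itemize}
Apart from these, we use only basic facts on linear algebraic groups \cite{Bor} and on a single mixed Hodge structure \cite{D71,A}.

\section{The period matrix}\label{matrix}

Choose a smooth point of $U$. By (F1), its projection to $X$ has a Zariski open neighborhood $X_0$ carrying an algebraic frame $e_1,\dots,e_n$ such that each $\mc F^p$ is spanned by an initial segment of the frame. Fix a basis of $H$, and write $\GL_n$ for $\GL(H_\CC)$. On the preimage of $X_0$ in $\wt X$, the $e_j$ are holomorphic functions with values in $H_\CC=\CC^n$. Let $\Pi$ be the matrix with these columns. Then
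\begin{equation}\label{period}
\Phi=\Pi F_0,\qquad \Pi^{-1}d\Pi=\Theta,\qquad \Pi\circ\gamma=\rho(\gamma)\Pi\quad(\gamma\in\pi_1(X)),
\end{equation}
where $F_0\in\Fl$ is the standard flag and $\Theta$ is the matrix of the connection in our frame. The entries of $\Theta$ are regular algebraic $1$-forms on $X_0$.

Let $B\subset X_0$ be a small ball around the projection of the chosen point. We lift $B$ to $\wt X$ and regard $\Phi$ and $\Pi$ as functions on $B$. Over $B$, the set $W$ is the union of the graphs of the countably many maps $\lambda\Phi$ with $\lambda\in\Lambda$. By Baire's theorem, one of these graphs contains a nonempty open subset of the smooth locus of $U$. The group $\Lambda$ permutes the weak Mumford-Tate domains in $D$, so neither theorem is affected by translating $U$. We may thus assume that an open subset of $U$ has the form
\[
U_S=\{(x,\Phi(x)):x\in S\},
\]
where $S\subset B$ is a connected locally closed complex submanifold.

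Define
\[
\sigma:S\to X_0\times\GL_n,\quad \sigma(x)=(x,\Pi(x)),
\]
\[
f:B\times\GL_n\to\GL_n,\quad f(x,g)=\Pi(x)g^{-1}.
\]
Then $f\circ\sigma=1$. By \eqref{period},
\[
\omega:=f^{-1}df=g\Theta g^{-1}-dg\,g^{-1}
\]
is an algebraic $\mf{gl}_n$-valued $1$-form, defined on all of $X_0\times\GL_n$.

By the identity theorem, the Zariski closure of $\sigma(S)$ in $X_0\times\GL_n$ is irreducible, and every nonempty open subset of $\sigma(S)$ is Zariski dense in it. Restrict $\omega$ to the smooth locus of this closure, and let $Y$ be the dense Zariski open subset on which the restriction has maximal rank. Then $Y$ meets $\sigma(S)$, so after shrinking $S$ we have $\sigma(S)\subset Y$. Fix $x_0\in S$ and put
\[
y_0:=\sigma(x_0),\qquad h:=\Phi(x_0).
\]

Choose a point $\wt y_0$ above $y_0$ in the universal cover $\wt Y$. Lift $Y\to X$ to the map $\wt Y\to\wt X$ that sends $\wt y_0$ to $x_0\in B\subset\wt X$. Let $\Gamma_Y\subset\Gamma$ be the image of $\pi_1(Y,y_0)$, let $\bG\subset\bP$ be the corresponding connected monodromy group, and let $\mf g$ be its Lie algebra.

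\section{The Lie algebra $\mf a$}\label{lie}

\begin{lemma}\label{constant}
The subspace $\mf a:=\omega(T_yY)$ of $\mf{gl}_n$ does not depend on $y\in Y$, and it is a Lie subalgebra.
\end{lemma}

\begin{proof}
The map $f|_Y$ has constant rank near $y_0$. Hence it maps a neighborhood $O$ of $y_0$ in $Y$ submersively onto a locally closed submanifold $N$ of $\GL_n$, and
\begin{equation}\label{tangent}
\omega(T_yY)=f(y)^{-1}\,T_{f(y)}N\qquad(y\in O).
\end{equation}
For $y\in O\cap\sigma(S)$ we have $f(y)=1$, so the right side is $T_1N$. Now $y\mapsto\omega(T_yY)$ is an algebraic map from $Y$ to a Grassmannian, and $O\cap\sigma(S)$ is Zariski dense in $Y$. This map is therefore constant.

Equation \eqref{tangent} now says that $T_aN=a\mf a$ for every $a\in N$. Thus the left-invariant vector fields defined by elements of $\mf a$ are tangent to $N$, and so are their brackets. Evaluating at $1$ gives $[\mf a,\mf a]\subset\mf a$.
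\end{proof}

Let $L$ be the smallest algebraic subgroup of $\GL_n$ whose Lie algebra $\mf l$ contains $\mf a$. It is connected.

\begin{lemma}\label{monodromy}
We have $\bG(\CC)\subset L$.
\end{lemma}

\begin{proof}
The formula $f=\Pi g^{-1}$ defines a holomorphic map $\wt Y\to\GL_n$ with $f(\wt y_0)=1$. Since $f^{-1}df$ takes values in $\mf l$, the induced map $\wt Y\to\GL_n/L$ has zero differential. Hence $f(\wt Y)\subset L$. By \eqref{period}, the values of $f$ at the points above $y_0$ are the elements of $\Gamma_Y$. So $L$ contains $\Gamma_Y$, and therefore its Zariski closure.
\end{proof}

\section{Comparison of orbits}\label{orbits}

\begin{lemma}\label{upper}
We have $\dim(\mf a\cdot h)\le\dim V-\dim U$.
\end{lemma}

\begin{proof}
The morphism $\beta:Y\to X\times\Fl$ given by $\beta(x,g)=(x,gF_0)$ satisfies $\beta(\sigma(x))=(x,\Phi(x))$. Since $\sigma(S)$ is Zariski dense in $Y$, the image of $\beta$ lies in the closure of $V$. The rank of $\beta$ at $y_0$ is at most its generic rank. Hence $E:=d\beta(T_{y_0}Y)$ has dimension at most $\dim V$. Moreover $E$ contains $T_{(x_0,h)}U_S$.

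Consider the linear map
\[
\delta:E\to T_h\Fl,\qquad \delta(v,w)=d\Phi(v)-w .
\]
It vanishes on $T_{(x_0,h)}U_S$, which has dimension $\dim U$. Differentiating the identity $\Phi(x)=f(x,g)\,gF_0$ at $y_0$, where $f=1$, we get
\[
\delta(d\beta(t))=\omega(t)\cdot h\qquad(t\in T_{y_0}Y).
\]
So the image of $\delta$ is $\mf a\cdot h$, and the inequality follows.
\end{proof}

\begin{lemma}\label{lower}
We have $\dim(\mf g_\CC\cdot h)\le\dim(\mf a\cdot h)$.
\end{lemma}

\begin{proof}
We first recall why $[\mf l,\mf l]\subset\mf a$, a fact due to Chevalley \cite[\S7]{Bor}. The normalizer of $\mf a$ in $L$ is an algebraic subgroup whose Lie algebra contains $\mf a$, so it equals $L$. Thus $\mf a$ is an ideal and $L$ acts on $\mf l/\mf a$. The kernel of this action is again an algebraic subgroup whose Lie algebra contains $\mf a$. So the action is trivial, as claimed.

Let $L_h$ be the stabilizer of $h$ in $L$, with Lie algebra $\mf l_h$. The subgroup $C:=L_h[L,L]$ is closed and normal, with Lie algebra $\mf c=\mf l_h+[\mf l,\mf l]$. The quotient is a connected commutative linear algebraic group, so
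\[
L/C\simeq\mathbb G_a^{\,d}\times\mathbb G_m^{\,e}
\]
for some $d$ and $e$. The group $\bG(\CC)$ lies in $L$ by Lemma \ref{monodromy}, and it has no nontrivial characters by Lemma \ref{orbit}(i). Its image in $L/C$ thus lies in $\mathbb G_a^{\,d}$, and
\[
\dim(\mf g_\CC+\mf l_h)\le\dim\mf c+d .
\]
Every linear subspace of $\mathbb G_a^{\,d}$ is an algebraic subgroup. By the minimality of $L$, it follows that $\mf a$ projects onto the Lie algebra of $\mathbb G_a^{\,d}$. Since $\mf a+\mf l_h$ also contains $\mf c$,
\[
\dim(\mf a+\mf l_h)\ge\dim\mf c+d .
\]
Combine the two inequalities and subtract $\dim\mf l_h$.
\end{proof}

\begin{remark}
Sections \ref{lie} and \ref{orbits} apply to any integrable algebraic system $d\Pi=\Pi\Theta$, even one with irregular singularities, as long as $\bG_\CC$ has no nontrivial characters. In that generality $\mf a$ need not contain $\mf g_\CC$. For example, take $\Pi(x,z)=(\log x,e^z)\in\mathbb G_a\times\mathbb G_m\subset\GL_3$ on $\mathbb G_m\times\mathbb A^1$, and $S=\{z=\log x\}$. Then $f=(\log x-z,\,e^z/x)$ on $Y$. So $\mf a$ is spanned by $(1,-1)$, while $\mf g_\CC$ is spanned by $(1,0)$.
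\end{remark}

\section{Proof of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{inequality}]
Let $D(\bG)$ be the weak Mumford-Tate domain that Lemma \ref{orbit} attaches to $Y\to X$. Every path in $S$ starting at $x_0$ lifts through $\sigma$ to a path in $Y$ starting at $y_0$. Hence $D(\bG)$ contains $\Phi(S)=p_D(U_S)$. As $D(\bG)$ is a closed analytic subset of $\mc M$ and $U$ is irreducible, it contains all of $p_D(U)$. We have $h\in D$ and $K(\bG)\subset K(\bP)$, so $D(\bG)=K(\bG)h\subset D$. Finally, Lemmas \ref{orbit}(ii), \ref{lower} and \ref{upper} give
\[
\dim D(\bG)=\dim(\mf g_\CC\cdot h)\le\dim(\mf a\cdot h)\le\dim V-\dim U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $D(\bG)$ as above. Since $U\subset W$, the set $p_X(U)$ lies in $\varphi^{-1}\pi(D(\bG))$. Since $U$ is irreducible, it lies in a single irreducible component. It remains to show that $\varphi^{-1}\pi(D(\bG))\ne X$.

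Let $Z$ be the Zariski closure of $\bG(\CC)h$ in $\Fl$. It contains $D(\bG)$, and
\[
\dim Z=\dim(\mf g_\CC\cdot h)\le\dim V-\dim U<\dim\check D .
\]
Suppose that $\varphi^{-1}\pi(D(\bG))=X$. Then the connected manifold $\wt X$ is covered by the countably many closed analytic subsets $\Phi^{-1}(\lambda Z)$, $\lambda\in\Lambda$, so it equals one of them. For this $\lambda$, the variety $\lambda Z$ contains $\Gamma h_0$. It therefore contains $\bP(\CC)h_0=\check D$, which contradicts $\dim Z<\dim\check D$.
\end{proof}

\appendix
\section{Monodromy orbits}\label{appendix}

This appendix is independent of Sections \ref{matrix}--\ref{proofs}. Let $Y\to X$ be any morphism from a smooth irreducible quasiprojective variety, and choose a lift $\wt Y\to\wt X$. Let $\Phi_Y:\wt Y\to\mc M$ be the period mapping of the pulled-back variation, $\bG\subset\bP$ its connected monodromy group, and $\mf g$ the Lie algebra of $\bG$. The case $Y=X$ was used in Section \ref{statement}.

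\begin{lemma}\label{orbit}
\leavevmode
\begin{itemize}
\item[(i)] The group $\bG_\CC$ has no nontrivial characters, and $\bG_u$ is the kernel of the action of $\bG$ on $\Gr^{\mc W}H$. In particular $K(\bG)\subset K(\bP)$.
\item[(ii)] The image of $\Phi_Y$ lies in a single $K(\bG)$-orbit $D(\bG)$. This orbit is a weak Mumford-Tate domain and a closed complex submanifold of $\mc M$. Its tangent space at any point $h$ is $\mf g_\CC\cdot h$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h_1$ be the value of $\Phi_Y$ at a Hodge generic point, and let $\MT$ be its Mumford-Tate group. Recall that $\MT$ is connected, and that in any tensor construction on $H$ the $\MT$-stable $\QQ$-subspaces are exactly the mixed Hodge substructures for $h_1$.

(i) By (F3), the radical of $\bG$ is a connected solvable normal subgroup of the derived group of $\MT$. The derived group of $\MT/\MT_u$ is semisimple, so this radical lies in $\MT_u$. It is therefore unipotent, and $\bG_\CC$ has no nontrivial characters.

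The polarizations make $\Gr^{\mc W}H$ a semisimple representation of $\MT$. So $\MT_u$ acts trivially on it, and hence so does $\bG_u$. Conversely, the kernel of the action of $\bG$ on $\Gr^{\mc W}H$ is normal and unipotent. The same description applies to $\bP_u$, which gives $\bG_u\subset\bP_u$.

(ii) Passing to a finite \'etale cover of $Y$ changes neither $\bG$ nor $\Phi_Y$, so we may assume that the monodromy group lies in $\bG$. By Chevalley's theorem \cite[Prop. 3.1]{D82}, $\bG$ is the stabilizer in $\GL(H)$ of a line in a finite direct sum $T$ of spaces $H^{\otimes a}\otimes(H^\vee)^{\otimes b}$. By (i), this line lies in the space $I:=T^{\bG}$ of invariants. Thus $\bG$ is the pointwise stabilizer of $I$.

By (F2), $I$ has a mixed Hodge structure for which the inclusion $I\to(T,h)$ is a morphism whenever $h$ is in the image of $\Phi_Y$. Taking $h=h_1$, we see that $\MT$ preserves $I$. Hence the subgroup $\bG$ is normal in $\MT$. Put
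\[
\Sigma:=\{h\in\mc M: F^pI_\CC\subset F^p_hT_\CC\text{ for all }p\}.
\]
This is a closed analytic subset of $\mc M$ containing the image of $\Phi_Y$. The group $K(\bG)$ preserves $\mc M$, because it acts on $\Gr^{\mc W}H_\CC$ by real isometries. It fixes $I_\CC$ pointwise, so it also preserves $\Sigma$.

Let $h\in\Sigma$. We show that the Zariski tangent space $T_h\Sigma$ is the tangent space to the orbit $K(\bG)h$. Give $\End H$ and $T$ the mixed Hodge structures defined by $h$. Then
\[
\alpha:\End H\to\Hom(I,T),\qquad \alpha(\xi)(s)=\xi s,
\]
where $\xi$ acts on tensors as a derivation, is a morphism of mixed Hodge structures with kernel $\mf g$. Write a vector of $T_h\Sigma$ as $\xi\cdot h$ with $\xi\in\End H_\CC$. A point $ah\in\mc M$, with $a\in\GL(H_\CC)$, lies in $\Sigma$ exactly when $a^{-1}F^pI_\CC\subset F^p_hT_\CC$ for all $p$. Linearizing these equations at $a=1$ gives $\alpha(\xi)\in F^0\Hom(I,T)_\CC$. Morphisms of mixed Hodge structures are strict \cite[2.3.5]{D71}, so $\xi\in\mf g_\CC+F^0\End H_\CC$. Since $F^0\End H_\CC$ annihilates $h$, we obtain $T_h\Sigma\subset\mf g_\CC\cdot h$.

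The mixed Hodge structure $\mf g$ has weights at most $0$, and $\mc W_{-1}\mf g$ is the Lie algebra $\mf g_u$ of $\bG_u$ by (i). In a pure Hodge structure of weight $0$, the spaces $F^0$ and $\overline{F^0}$ span, and $\bar z=(z+\bar z)-z$. So, as in \cite[Theorem A.1]{C},
\[
\mf g_\CC=\mf g_\RR+\mf g_{u,\CC}+F^0\mf g_\CC .
\]
The first two terms add up to the Lie algebra $\mf k$ of $K(\bG)$. Therefore
\[
T_h\Sigma\subset\mf g_\CC\cdot h=\mf k\cdot h\subset T_h\Sigma .
\]

Near $h$, the analytic set $\Sigma$ is contained in a complex submanifold of $\mc M$ with tangent space $T_h\Sigma$. By the last display, the orbit map is a submersion from a neighborhood of $1$ in $K(\bG)$ to this submanifold. Hence $\Sigma$ is smooth at $h$, and $K(\bG)h$ contains a neighborhood of $h$ in $\Sigma$.

The $K(\bG)$-orbits in $\Sigma$ are thus open and connected, so they are the connected components of $\Sigma$. In particular they are closed complex submanifolds of $\mc M$. As $\wt Y$ is connected, its image lies in the component $D(\bG):=K(\bG)h_1$. This is a weak Mumford-Tate domain because $\bG$ is normal in $\MT$.
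\end{proof}

\end{document}
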